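\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\newtheorem{lemA}[thmA]{Lemma}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AK}{\mathcal{A}_K}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Lichnerowicz Equation on Einstein Manifolds]{Exact number of solutions of the Lichnerowicz equation with positive cosmological constant on Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lichnerowicz equation, Conformal method, de Sitter space, Exact multiplicity, Pohozaev identity}

\begin{abstract}
For the Lichnerowicz equation with positive cosmological constant on a closed Einstein manifold of positive scalar curvature, in particular on the round sphere, we prove that there are exactly two solutions when the source is small. The result holds in every dimension $n\ge3$, with no symmetry of the source and no energy bound on the solutions. If the source is close to a constant in a weak sense, we find the number of solutions for every amplitude. Without such restrictions the round sphere can carry arbitrarily many solutions.
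\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the exact number of positive solutions of the Lichnerowicz equation
\begin{equation}\label{main}
-\frac{4}{n(n-2)}\Delta u+u=u^{N-1}+\theta\,a\,u^{-N-1}\quad {\rm in}\ M,\qquad N=\frac{2n}{n-2},
\end{equation}
where $(M,g)$ is a closed connected manifold of dimension $n\ge3$ with ${\rm Ric}=(n-1)g$, $\Delta$ is its Laplacian ($-\Delta\ge0$), $a\ge0$ is a given function and $\theta>0$ is a constant. The principal example is the unit sphere $\Sn\subset\R^{n+1}$. Equation \eqref{main} is the Hamiltonian constraint of general relativity, as it appears in the conformal method. Let $\sigma$ be a transverse traceless tensor, let the mean curvature $\tau$ be a constant with $2\Lambda-\frac{n-1}{n}\tau^2=n(n-1)$, and let $\theta a=|\sigma|^2/(n(n-1))$. Then
$$\hat g=u^{N-2}g,\qquad \hat k=u^{-2}\sigma+\frac{\tau}{n}\hat g$$
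solve the vacuum constraint equations with cosmological constant $\Lambda$ if and only if $u$ solves \eqref{main}. General functions $a$ occur in the presence of a scalar field \cite{cbip}. For $M=\Sn$ and $\theta=0$ one obtains initial data for de Sitter space.

When $2\Lambda\le\frac{n-1}{n}\tau^2$ the critical power has the favorable sign, and the conformal method produces at most one initial data set from each $\sigma\not\equiv0$, see \cite{isenberg}. This fails for \eqref{main}, and the basic question is how many data sets the method produces. Hebey-Pacard-Pollack \cite{hpp} proved existence for small sources and nonexistence for large ones. After work of Ma-Wei \cite{ma-wei}, Premoselli \cite{premoselli} showed for $3\le n\le5$, on general manifolds, that there is a threshold $\theta_*$ with at least two solutions below it, one at it and none above it. The restriction on $n$ comes from the compactness theory of Druet-Hebey \cite{druet-hebey}, which breaks down for general coefficients if $n\ge6$ \cite{druet-hebey,premoselli-wei}. To our knowledge, the exact number of solutions below the threshold has been found only for constant coefficients. In that case all solutions on $\Sn$ are constant, by Brezis-Li \cite{brezis-li}, and those on $\mathbb{S}^1\times\mathbb{S}^2$ were counted by Chru\'sciel-Gicquaud \cite{chrusciel-gicquaud}. Special symmetric sources were studied, in part numerically, in \cite{bps,mach-knopik,bbs}. In particular Beig-Bizo\'n-Simon \cite{bbs} examined whether solutions on $\mathbb{S}^3$ can be less symmetric than the equation. Here we determine the number of solutions for an arbitrary source of small amplitude.

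\smallskip

We use the following notation. All integrals over $M$ are taken with respect to the Riemannian measure $\mu$, normalized by $\mu(M)=1$. For $K\ge1$ let
$$\AK=\Big\{a\in L^\infty(M):\ 0\le a\le K,\ \int a=1\Big\}.$$
Every bounded nonnegative source other than $0$ is of the form $\theta a$ with $a$ in some $\AK$. We fix $p>n$, and by a solution we mean a positive function in $W^{2,p}(M)$. Solutions are smooth if $a$ is smooth. We set
$$P=1-\frac{4}{n(n-2)}\Delta,\qquad L_u=P-(N-1)u^{N-2}+(N+1)\theta a\,u^{-N-2},$$
and we denote the eigenvalues of $L_u$ by $\lambda_1(u)<\lambda_2(u)\le\cdots$. A solution is non-degenerate if none of them is zero, and its Morse index is the number of negative ones.

On $\Sn$ we define, for $\xi\in\R^{n+1}$,
\begin{equation}\label{F}
\ell_\xi(x)=\sqrt{1+|\xi|^2}+\xi\cdot x,\qquad U_\xi=\ell_\xi^{-\frac{n-2}{2}},\qquad F_a(\xi)=\int a\,\ell_\xi^n .
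\end{equation}
The functions $U_\xi$ solve \eqref{main} with $\theta=0$. We shall see in Lemma \ref{lem-F} that $F_a$ has exactly one critical point, which we call $\xi(a)$.

Our first result is the count for small amplitudes.

\begin{thm}\label{thm-1}
For every $K\ge1$ there is $\theta_0=\theta_0(M,g,K)>0$ such that, for all $a\in\AK$ and $0<\theta<\theta_0$, equation \eqref{main} has exactly two solutions $u^-$ and $u^+$. Both are non-degenerate, with Morse indices $0$ and $1$ respectively. If $a$ is fixed and $\theta\to0$, then $u^-$ is uniformly comparable to $\theta^{\frac{n-2}{4(n-1)}}$, and in $C^1(M)$
$$u^+\to U_{\xi(a)}\quad\mbox{if } M=\Sn,\qquad u^+\to1\quad\mbox{if $M$ is not isometric to }\Sn.$$
\end{thm}

Thus on $\Sn$ a small transverse traceless tensor selects exactly one member of the noncompact family of round metrics. The selected metric is the one in which the measure $|\sigma|^2U_\xi^{-N}d\mu$ has its center of mass at the origin. This is a second order condition of the kind familiar from linearization stability \cite{moncrief}.

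Our second result covers all amplitudes when $a$ is close to a constant. Since closeness is measured in $H^{-1}$, the source may vanish on open sets and may have large rapid oscillations.

\begin{thm}\label{thm-2}
For every $K\ge1$ there is $\delta_0=\delta_0(M,g,K)>0$ with the following property. If $a\in\AK$ and $\|a-1\|_{H^{-1}}<\delta_0$, then there is $\theta_*>0$ such that \eqref{main} has exactly two solutions for $0<\theta<\theta_*$, exactly one for $\theta=\theta_*$, and none for $\theta>\theta_*$. For $\theta<\theta_*$ the two solutions are non-degenerate, with Morse indices $0$ and $1$.
\end{thm}

In both situations symmetry breaking is impossible.

\begin{cor}\label{cor-sym}
Let $a$ and $\theta$ be as in Theorem \ref{thm-1} or Theorem \ref{thm-2}. Let $\Psi$ be a conformal diffeomorphism of $M$, $\Psi^*g=J^{N-2}g$, such that $J^{2N}a\circ\Psi=a$. Then $\Psi$ is an isometry of $u^{N-2}g$ for every solution $u$ of \eqref{main}.
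\end{cor}

Some restriction on $\theta$ or on $a$ is necessary, even on the sphere.

\begin{thm}\label{thm-3}
For every $n\ge3$ and every integer $j\ge1$ there are a smooth function $a\ge0$, $a\not\equiv0$, on $\Sn$ and $\theta>0$ such that \eqref{main} has at least $j$ solutions.
\end{thm}

The sources in Theorem \ref{thm-3} are rotationally symmetric. We do not claim that they come from transverse traceless tensors.

The main difficulty in Theorem \ref{thm-1} is to control all solutions as $\theta\to0$. The limit equation on $\Sn$ has a noncompact set of solutions, and solutions of \eqref{main} have no uniform positive lower bound. We prove the inequality $\max u\le C\min u$, with $C$ independent of $\theta$, in every dimension. The proof starts from Obata's identity \cite{obata-71} (see also \cite{gidas-spruck,bvv}), written for a $P$-function as in \cite{wang}, and moves all derivatives off the source. It also uses a sharp gradient bound for the Green's function of the type found by Colding \cite{colding}, see also \cite{manea}. Once compactness is known, we normalize the difference of two solutions and show by Pohozaev identities that its limit vanishes. This technique is used for bubbling solutions of Liouville type equations in \cite{lin-yan,bjly,wu-zhang}.

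\smallskip

The paper is arranged in the following way. Section \ref{sec-pre} contains the a priori estimates. In Section \ref{sec-diff} we study the difference of two solutions, and in Section \ref{sec-poho} we derive and apply the Pohozaev identities on the sphere. Theorem \ref{thm-1} is proved in Section \ref{sec-pf1}. The remaining results are proved in Section \ref{sec-pf2}.

\section{Preliminary Estimates}\label{sec-pre}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $(M,g)$, $K$ and $p$. We first list the known facts that we need.

\begin{thmA}[\cite{obata-62,obata-71}]\label{obata}
The first nonzero eigenvalue of $-\Delta$ is at least $n$, with equality only if $M$ is isometric to $\Sn$. The positive solutions of $Pu=u^{N-1}$ are the functions $U_\xi$ if $M=\Sn$. If $M$ is not isometric to $\Sn$, the only one is $u\equiv1$.
\end{thmA}

Let $d$ be the distance on $M$ and let $G$ be the Green's function of $P$. Then (see \cite{aubin} and \cite[Appendix A]{dhr})
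\begin{equation}\label{green-1}
0<c_0\le G(x,y)\le C\,d(x,y)^{2-n},
\end{equation}
and there is a constant $\kappa>0$ such that, as $x\to y$,
\begin{equation}\label{green-2}
d(x,y)^{n-2}G(x,y)\to\kappa,\qquad d(x,y)^{n-1}|\nabla_xG(x,y)|\to(n-2)\kappa .
\end{equation}
The Sobolev-Poincar\'e inequality gives
\begin{equation}\label{sobolev}
\|f\|_{L^N}\le C\|\nabla f\|_{L^2}\qquad\mbox{if } f\in H^1(M),\quad \mu\{f\ne0\}\le\tfrac12 .
\end{equation}
We use Stampacchia's lemma \cite{stampacchia} in the following form.

\begin{lemA}\label{stamp}
Let $D>0$ and $T'=T+2^{n/2}\sqrt D$. If $y:[T,T']\to[0,1]$ is nonincreasing and $(s-t)^2y(s)^{2/N}\le D\,y(t)$ whenever $T\le t<s\le T'$, then $y(T')=0$.
\end{lemA}

Indeed, induction gives $y(t_i)\le2^{-ni}$ for $t_i=T'-2^{-i}(T'-T)$.

\smallskip

Now let $u$ solve \eqref{main} with $a\in\AK$ and any $\theta>0$. We set
$$\varphi=\frac{u}{\min u},\qquad w=\varphi^{-\frac{2}{n-2}},\qquad \epsilon=(\min u)^{N-2},\qquad \beta=\theta(\min u)^{-N-2}.$$
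Then $\min\varphi=\max w=1$, $\theta=\beta\epsilon^{n-1}$, and
\begin{equation}\label{phi-eq}
P\varphi=\epsilon\varphi^{N-1}+\beta a\varphi^{-N-1}.
\end{equation}
In terms of $w$ this reads
\begin{equation}\label{w-eq}
\frac2n\,w\Delta w=|\nabla w|^2-w^2+\epsilon+A,
\end{equation}
where $A=\beta a w^{2n}$.

\begin{lem}\label{lem-basic}
We have
$$\int\varphi\le C,\qquad \int|\nabla\log w|^2\le C,\qquad \int a\,w^{2n}\ge c,\qquad \epsilon\le1,\qquad \beta\le C .$$
\end{lem}

\begin{proof}[\textbf{Proof}]
Since $P\varphi\ge0$, Green's formula and \eqref{green-1} give $1=\min\varphi\ge c_0\int P\varphi=c_0\int\varphi$. The second bound follows from
$$0\le\int\frac{P\varphi}{\varphi}=1-\frac{4}{n(n-2)}\int|\nabla\log\varphi|^2 .$$
The set $\{\varphi>2K/c_0\}$ has measure at most $1/(2K)$. Hence the integral of $a$ over its complement is at least $\frac12$, which gives the third bound. Finally, integration of \eqref{phi-eq} gives
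$$\epsilon\int\varphi^{N-1}+\beta\int a\,w^{\frac{3n-2}{2}}=\int\varphi .$$
As $\varphi\ge1$ and $w\le1$, the last two bounds follow.
\end{proof}

\subsection{A gradient estimate}

Define
\begin{equation}\label{QB}
Q=\frac{|\nabla w|^2+w^2+\epsilon}{2w},\qquad B=\nabla^2w-\frac{\Delta w}{n}g .
\end{equation}

\begin{lem}\label{lem-id}
Let $\epsilon\in\R$, let $w$ be any smooth positive function on an open subset of $M$, and define $A$, $Q$, $B$ by \eqref{w-eq} and \eqref{QB}. Then
\begin{equation}\label{id-1}
{\rm div}\big(w^{1-n}B\nabla w\big)=w^{1-n}|B|^2+\frac{n-1}{2}w^{-n}\langle\nabla A,\nabla w\rangle
\end{equation}
and
\begin{equation}\label{id-2}
\begin{split}
&{\rm div}\Big(w^{2-n}\nabla Q-\frac n2Aw^{-n}\nabla w\Big)\\
&\qquad=w^{1-n}|B|^2-\frac{n(n-1)}{4}Aw^{-n-1}\big(\epsilon+A-w^2-|\nabla w|^2\big).
\end{split}
\end{equation}
If $w$ is a positive function in $W^{2,p}(M)$, then \eqref{id-2} holds weakly, with test functions in $W^{1,p}(M)$.
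\end{lem}

\begin{proof}[\textbf{Proof}]
Equation \eqref{w-eq} says that $\frac1n\Delta w+w=Q+\frac{A}{2w}$. Differentiating the definition of $Q$ and using ${\rm Ric}=(n-1)g$, we find
\begin{equation}\label{dQ}
w\nabla Q=B\nabla w+\frac{A}{2w}\nabla w,\qquad {\rm div}B=(n-1)\nabla\Big(Q+\frac{A}{2w}\Big).
\end{equation}
Together these give $w\,{\rm div}B=(n-1)\big(B\nabla w+\frac12\nabla A\big)$, and \eqref{id-1} follows. By \eqref{dQ} and \eqref{w-eq},
\begin{align*}
w^{1-n}B\nabla w&=w^{2-n}\nabla Q-\tfrac12Aw^{-n}\nabla w,\\
w^{-n}\langle\nabla A,\nabla w\rangle&={\rm div}(Aw^{-n}\nabla w)-\tfrac n2Aw^{-n-1}\big(\epsilon+A-w^2-|\nabla w|^2\big).
\end{align*}
Substitution in \eqref{id-1} gives \eqref{id-2}.

For the last statement, approximate $w$ in $W^{2,p}$ by smooth positive functions. The corresponding $A$, $B$ and $\nabla Q$ converge in $L^p$. Since $p>n\ge3$, all terms in the weak form of \eqref{id-2} converge.
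\end{proof}

We return to the function $w$ associated with a solution of \eqref{main}, for which $0\le A\le Cw^{2n}$. Testing \eqref{id-2} with $1$ and dividing by $\beta$ gives
$$\int a\,w^{n+1}\le\int a\,w^{n-1}(\epsilon+A)\le\epsilon+K\beta .$$
By Lemma \ref{lem-basic} we conclude that
\begin{equation}\label{eps-beta}
\epsilon+\beta\ge c .
\end{equation}

Next let $t\ge0$, and let $\Omega$ be either $M$ or a small geodesic ball with $Q\le t$ on $\partial\Omega$. Let $f=(Q-t)_+$ in $\Omega$ and $f=0$ elsewhere. Testing \eqref{id-2} with $f$ and discarding the terms of favorable sign, we get
$$\int w^{2-n}|\nabla f|^2\le\frac n2\int Aw^{-n}|\nabla w||\nabla f|+C\int fAw^{-n-1}(\epsilon+A).$$
We apply Young's inequality to the first term on the right and use $|\nabla w|^2\le2wQ$ and $f\le Q$. Since $w^{2-n}\ge1$, the result is
\begin{equation}\label{cacc}
\int|\nabla f|^2\le C\int_{\{f>0\}}Q\,w^{n-1}(\epsilon+w^{2n}).
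\end{equation}

\begin{lem}\label{lem-grad}
We have $Q\le C$ in $M$. In particular $|\nabla\sqrt w|\le C$ and $w\ge c\,\epsilon$.
\end{lem}

\begin{proof}[\textbf{Proof}]
Let $y(t)=\mu\{Q>t\}$. We have $Q\le\frac12|\nabla\log w|^2+w^{-1}$ and $w^{-1/2}\le\varphi$. So Lemma \ref{lem-basic} gives $\int Q^{1/2}\le C$, and there is $T_0=T_0(M,g,K)\ge1$ with $y(T_0)\le\frac12$.

For $t\ge T_0$ and $f=(Q-t)_+$, it follows from \eqref{sobolev}, \eqref{cacc} and H\"older's inequality that
$$\|f\|_{L^N}^2\le C\int f+Ct\,y(t)\le C\|f\|_{L^N}\,y(t)^{1-\frac1N}+Ct\,y(t).$$
Hence $\|f\|_{L^N}^2\le C_1t\,y(t)$, with $C_1$ depending only on $(M,g)$ and $K$. If $T\ge T_0$, we obtain
$$(s-t)^2y(s)^{2/N}\le2C_1T\,y(t),\qquad T\le t<s\le2T .$$
Choose $T\ge T_0$ so large that $2^{n/2}\sqrt{2C_1T}\le T$. Then Lemma \ref{stamp} gives $Q\le2T$. The other two bounds follow from the definition of $Q$.
\end{proof}

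\subsection{Exclusion of bubbles}

Lemma \ref{lem-grad} bounds $\varphi$ as long as $\epsilon$ stays away from zero. It still allows a bubble on top of a solution that is very small elsewhere. We now show that the source rules this out.

\begin{prop}\label{prop-harnack}
Every solution of \eqref{main} with $a\in\AK$ and $\theta>0$ satisfies $\max u\le C\min u$.
\end{prop}

\begin{proof}[\textbf{Proof}]
Suppose that there are $a_k\in\AK$, $\theta_k>0$ and solutions $u_k$ with $\min w_k\to0$. Then $\epsilon_k\to0$ by Lemma \ref{lem-grad}. By Lemmas \ref{lem-basic} and \ref{lem-grad} and by \eqref{eps-beta}, we may assume that $\beta_k\to\beta>0$, that $a_k\to a\in\AK$ weakly-$*$ in $L^\infty$, and that $w_k\to w$ uniformly, where $\sqrt w$ is Lipschitz. The set $Z=\{w=0\}$ is not empty. In this proof constants may depend on the sequence, but not on $k$ or on the radius $r$ below.

\textbf{Step 1.} We describe the limit of $\varphi_k$. Since $\int\varphi_k\le C$, Fatou's lemma gives $\mu(Z)=0$. The functions $P\varphi_k\ge0$ are bounded in $L^1$, so by \eqref{green-1} the $\varphi_k$ are bounded in $L^s$ for $s<\frac{n}{n-2}$. Therefore $\varphi_k\to\varphi:=w^{-(n-2)/2}$ in $L^1(M)$. By \eqref{phi-eq} and interior estimates, the convergence also holds in $C^1_{loc}(M\setminus Z)$.

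Along a subsequence, the measures $\epsilon_k\varphi_k^{N-1}d\mu$ converge to a finite measure $\nu\ge0$, which is supported in $Z$. Hence $P\varphi=\eta+\nu$, where $\eta=\beta aw^{(3n-2)/2}$ is bounded, nonnegative and has positive integral. Thus
\begin{equation}\label{rep}
\varphi(x)=\int G(x,y)\eta(y)\,d\mu(y)+\int G(x,y)\,d\nu(y),\qquad x\notin Z .
\end{equation}

Let $z\in Z$. As $\sqrt w$ is Lipschitz, $\varphi\ge c\,d(\cdot,z)^{2-n}$, and so $r^{-2}\int_{B_r(z)}\varphi\ge c$ for small $r$. On the other hand, $r^{-2}\int_{B_r(z)}G(x,y)\,d\mu(x)$ is bounded uniformly in $r$, $y$ and $z$, and it tends to $0$ as $r\to0$ if $y\ne z$. By \eqref{rep} and dominated convergence, $\nu(\{z\})\ge c$, with $c$ independent of $z$. Therefore $Z$ is finite. We fix $z\in Z$. Near $z$, formula \eqref{rep} becomes
\begin{equation}\label{split}
\varphi=\Gamma+H,\qquad \Gamma=\nu(\{z\})\,G(\cdot,z),\qquad H\in C^1,\qquad H(z)>0 .
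\end{equation}

\textbf{Step 2.} We show that the limit of $Q_k$ has a strict local maximum at $z$. For a positive $C^1$ function $\psi$, let $Q[\psi]$ be the function \eqref{QB} formed with $w=\psi^{-2/(n-2)}$ and $\epsilon=0$. Explicitly,
\begin{equation}\label{Qnorm}
\sqrt{2Q[\psi]}=\psi^{-\frac{n-1}{n-2}}\Big(\psi^2+\frac{4}{(n-2)^2}|\nabla\psi|^2\Big)^{1/2}.
\end{equation}
By Step 1, $Q_k\to Q[\varphi]$ locally uniformly in $M\setminus Z$.

By \eqref{green-2}, $Q[\Gamma]$ has a limit $q>0$ at $z$. Since $P\Gamma=0$ in $M\setminus\{z\}$, identity \eqref{id-2} with $\epsilon=A=0$ gives ${\rm div}(\Gamma^2\nabla Q[\Gamma])\ge0$ there. Applying the maximum principle in $M\setminus B_r(z)$ and letting $r\to0$, we obtain $Q[\Gamma]\le q$.

The last factor in \eqref{Qnorm} is a norm of $(\psi,\nabla\psi)$. So \eqref{split} and the triangle inequality give, near $z$,
$$\Big|\sqrt{2Q[\varphi]}-\Big(\frac\Gamma\varphi\Big)^{\frac{n-1}{n-2}}\sqrt{2Q[\Gamma]}\Big|\le C\,d(\cdot,z)^{n-1},\qquad \frac\Gamma\varphi=1-\frac H\varphi\le1-c\,d(\cdot,z)^{n-2}.$$
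Since also $\Gamma/\varphi\to1$ at $z$, there is $c_1>0$ such that, for all small $r$,
\begin{equation}\label{strict}
\lim_{x\to z}Q[\varphi](x)=q,\qquad Q[\varphi]\le q-2c_1r^{n-2}\quad{\rm on}\ \partial B_r(z).
\end{equation}

\textbf{Step 3.} Fix a small $r$, such that $B_{2r}(z)\cap Z=\{z\}$ and $T:=q-c_1r^{n-2}>0$. For large $k$ we have $Q_k\le T$ on $\partial B_r(z)$, $w_k\le Cr^2$ in $B_r(z)$ and $\epsilon_k\le r^{4n}$. Let $y_k(t)=\mu(B_r(z)\cap\{Q_k>t\})$. By \eqref{sobolev}, \eqref{cacc} with $\Omega=B_r(z)$, and Lemma \ref{lem-grad},
$$(s-t)^2y_k(s)^{2/N}\le Cr^{6n-2}\,y_k(t),\qquad T\le t<s .$$
Lemma \ref{stamp} gives $Q_k\le T+Cr^{3n-1}$ in $B_r(z)$. We let $k\to\infty$ and then $x\to z$. By \eqref{strict},
$$q\le q-c_1r^{n-2}+Cr^{3n-1},$$
which is false for small $r$.
\end{proof}

\begin{cor}\label{cor-compact}
If $u$ solves \eqref{main} with $a\in\AK$, then
\begin{equation}\label{bounds}
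\theta\le C,\qquad \min u\ge c\,\theta^{\frac{n-2}{4(n-1)}},\qquad \|u\|_{W^{2,p}}\le C\min u\le C .
\end{equation}
If $u_k$ are solutions with $a_k\in\AK$ and $\theta_k\to0$, then a subsequence converges in $C^1(M)$ either to $0$ or to a positive solution of $Pu=u^{N-1}$.
\end{cor}

\begin{proof}[\textbf{Proof}]
The first two bounds follow from $\theta=\beta\epsilon^{n-1}$ and Lemma \ref{lem-basic}. By Proposition \ref{prop-harnack} the right side of \eqref{phi-eq} is bounded, which gives the third. The two alternatives correspond to $\min u_k\to0$ and to $\min u_k$ having a positive limit.
\end{proof}

\subsection{The linearized limit equation}\label{sub-kernel}

Let $u_\infty$ be a positive solution of $Pu=u^{N-1}$, let $g_\infty=u_\infty^{N-2}g$, and let $L_\infty=P-(N-1)u_\infty^{N-2}$. The operator $P$ is a multiple of the conformal Laplacian, so
$$L_\infty(u_\infty f)=-\frac{4}{n(n-2)}u_\infty^{N-1}(\Delta_{g_\infty}+n)f .$$
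By Theorem \ref{obata}, $L_\infty$ has exactly one negative eigenvalue, and it is invertible if $M$ is not isometric to $\Sn$. If $M=\Sn$ and $u_\infty=U_\xi$, then $g_\infty$ is round and the kernel has dimension $n+1$. Writing $\partial_e=e\cdot\nabla_\xi$, we then have
\begin{equation}\label{kernel}
\ker L_\infty=\{\partial_eU_\xi:\ e\in\R^{n+1}\}.
\end{equation}

\section{The difference between two solutions}\label{sec-diff}

We call a solution $u$ \emph{small} if $(N-1)(\max u)^{N-2}<1$, and \emph{large} otherwise. If $u^{(1)}$ and $u^{(2)}$ solve \eqref{main} with the same $a$ and $\theta$, and $u^s=su^{(1)}+(1-s)u^{(2)}$, then
\begin{equation}\label{diff-eq}
\begin{gathered}
P(u^{(1)}-u^{(2)})=b\,(u^{(1)}-u^{(2)}),\\
b=\int_0^1\Big((N-1)(u^s)^{N-2}-(N+1)\theta a(u^s)^{-N-2}\Big)ds .
\end{gathered}
\end{equation}

\begin{lem}\label{lem-small}
For given $a$ and $\theta$ there is at most one small solution, and it satisfies $\lambda_1(u)>0$.
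\end{lem}

\begin{proof}[\textbf{Proof}]
We have $\int fPf\ge\int f^2$ for every $f$. For two small solutions, $b$ is bounded above by a constant less than $1$. Hence $P-b$ is positive definite and $u^{(1)}=u^{(2)}$. In the same way $L_u$ is positive definite.
\end{proof}

Large solutions cannot tend to $0$, so along them only the second alternative of Corollary \ref{cor-compact} occurs.

\begin{lem}\label{lem-limit}
Let $a_k\in\AK$ and $\theta_k\to0$. Let $u_k^{(1)}$ and $u_k^{(2)}$ be corresponding solutions which converge in $C^1(M)$ to the same positive function $u_\infty$.

{\rm(i)} If $u_k^{(1)}\ne u_k^{(2)}$ for all $k$, then a subsequence of
$$\zeta_k=\frac{u_k^{(1)}-u_k^{(2)}}{\|u_k^{(1)}-u_k^{(2)}\|_{L^\infty}}$$
converges in $C^1(M)$ to a nonzero element of $\ker L_\infty$.

{\rm(ii)} For large $k$ we have $\lambda_1(u_k^{(1)})<0$. If $\lambda_2(u_k^{(1)})\le0$ for all $k$, and $\zeta_k$ is a second eigenfunction with $\|\zeta_k\|_{L^\infty}=1$, then the conclusion of {\rm(i)} holds for these $\zeta_k$.
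\end{lem}

\begin{proof}[\textbf{Proof}]
In (i) we have $P\zeta_k=b_k\zeta_k$ by \eqref{diff-eq}, and $b_k\to(N-1)u_\infty^{N-2}$ in $L^\infty$. So $\zeta_k$ is bounded in $W^{2,p}$, and a subsequence converges in $C^1$ to some $\zeta\in\ker L_\infty$ with $\|\zeta\|_{L^\infty}=1$.

In (ii) the potentials of the linearized operators converge in $L^\infty$, so their eigenvalues converge to those of $L_\infty$. By Subsection \ref{sub-kernel} the first eigenvalue of $L_\infty$ is negative and the second is nonnegative. This gives the first claim. It also shows that $\lambda_2(u_k^{(1)})\le0$ implies $\lambda_2(u_k^{(1)})\to0$, and we conclude as in (i).
\end{proof}

\section{Pohozaev identities on the sphere}\label{sec-poho}

In this section $M=\Sn$. For $e\in\R^{n+1}$ and positive $u\in C^1(\Sn)$ we set
$$\D_eu=\langle\nabla(e\cdot x),\nabla u\rangle-\frac{n-2}{2}(e\cdot x)u,\qquad \Phi_e(a,u)=\int a\,u^{-N-1}\D_eu .$$
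The derivative of $\Phi_e$ with respect to $u$ is
$$\Phi_e'(a,u)\zeta=\int a\Big(u^{-N-1}\D_e\zeta-(N+1)u^{-N-2}\zeta\,\D_eu\Big).$$
Both expressions pass to the limit when $a$ converges weakly-$*$ in $\AK$ and $u$, $\zeta$ converge in $C^1$, provided that the limit of $u$ is positive.

The next lemma is a form of the Kazdan-Warner identity \cite{kazdan-warner}. What matters for us is that \eqref{poho-1} does not contain $\theta$.

\begin{lem}\label{lem-poho}
If $u$ solves \eqref{main}, then for all $e\in\R^{n+1}$ and $\zeta\in W^{2,p}$,
\begin{gather}
\Phi_e(a,u)=0,\label{poho-1}\\
\int(L_u\zeta)\,\D_eu=-\theta\,\Phi_e'(a,u)\zeta .\label{poho-2}
\end{gather}
\end{lem}

\begin{proof}[\textbf{Proof}]
Let $h=e\cdot x$, so that $\nabla^2h=-hg$. For every positive $v\in W^{2,p}$, integration by parts gives
$$\int v^{N-1}\D_ev=0,\qquad \int v\,\D_ev=\int hv^2,\qquad \int\Delta v\,\D_ev=\frac{n(n-2)}{4}\int hv^2 .$$
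Consequently
$$\int\big(Pv-v^{N-1}-\theta av^{-N-1}\big)\D_ev=-\theta\,\Phi_e(a,v).$$
Taking $v=u$ gives \eqref{poho-1}. Taking $v=u+s\zeta$ and differentiating at $s=0$ gives \eqref{poho-2}.
\end{proof}

\begin{lem}\label{lem-F}
Let $a\in\AK$. The Hessian of $F_a$ is positive definite everywhere, and $F_a$ has exactly one critical point $\xi(a)$. Moreover, with $\rho=\sqrt{1+|\xi|^2}$,
\begin{equation}\label{Phi-F}
\D_eU_\xi=\rho\,\partial_eU_\xi,\qquad \Phi_e(a,U_\xi)=-\frac{\rho}{N}\,\partial_eF_a(\xi).
\end{equation}
At $\xi=\xi(a)$ and for $e\ne0$,
\begin{equation}\label{Phi-neg}
\Phi_e'(a,U_\xi)\,\partial_eU_\xi=-\frac{\rho}{N}\,D^2F_a(\xi)(e,e)<0 .
\end{equation}
\end{lem}

\begin{proof}[\textbf{Proof}]
For each $x$ the function $\xi\mapsto\ell_\xi(x)$ is positive and has positive definite Hessian. The same is then true of $\ell_\xi^n$ and of $F_a$. Also
$$F_a(\xi)\ge|\xi|^n\min_{|\omega|=1}\int a\,(1+\omega\cdot x)^n,$$
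and this minimum is positive. So $F_a$ is strictly convex and coercive, and it has exactly one critical point.

Next,
$$\langle\nabla(e\cdot x),\nabla\ell_\xi\rangle+(e\cdot x)\ell_\xi=e\cdot\xi+\rho\,e\cdot x=\rho\,\partial_e\ell_\xi .$$
This is the first identity in \eqref{Phi-F}. The second follows because $U_\xi^{-N}=\ell_\xi^n$. Applying $\partial_e$ to it at the critical point of $F_a$ gives \eqref{Phi-neg}.
\end{proof}

\begin{prop}\label{prop-sphere}
Let $a_k\in\AK$ converge weakly-$*$ to $a$, let $\theta_k\to0$, and let $u_k^{(1)}$, $u_k^{(2)}$ be corresponding large solutions on $\Sn$. Then both sequences converge to $U_{\xi(a)}$ in $C^1$. For large $k$ we have $u_k^{(1)}=u_k^{(2)}$ and $\lambda_2(u_k^{(1)})>0$.
\end{prop}

\begin{proof}[\textbf{Proof}]
\textbf{Step 1.} By Corollary \ref{cor-compact} and Theorem \ref{obata}, every subsequence of $u_k^{(i)}$ has a further subsequence which converges in $C^1$ to some $U_\xi$. Passing to the limit in \eqref{poho-1} and using \eqref{Phi-F}, we get $\nabla F_a(\xi)=0$. So $\xi=\xi(a)$, and both full sequences converge to $U_{\xi(a)}$. From now on $\xi=\xi(a)$.

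\textbf{Step 2.} Suppose that $u_k^{(1)}\ne u_k^{(2)}$ along a subsequence. By Lemma \ref{lem-limit}(i) and \eqref{kernel}, we may assume that the normalized differences $\zeta_k$ converge in $C^1$ to $\partial_eU_\xi$ for some $e\ne0$. We subtract the identities \eqref{poho-1} for the two solutions, with this $e$, and divide by $\|u_k^{(1)}-u_k^{(2)}\|_{L^\infty}$. This gives
$$0=\int_0^1\Phi_e'\big(a_k,\,su_k^{(1)}+(1-s)u_k^{(2)}\big)\zeta_k\,ds\ \longrightarrow\ \Phi_e'(a,U_\xi)\,\partial_eU_\xi,$$
which contradicts \eqref{Phi-neg}.

\textbf{Step 3.} Suppose that $\lambda_2(u_k^{(1)})\le0$ along a subsequence. By Lemma \ref{lem-limit}(ii), we may assume that the normalized second eigenfunctions converge in $C^1$ to $\partial_eU_\xi$ for some $e\ne0$. We insert them in \eqref{poho-2} and use \eqref{Phi-F} and \eqref{Phi-neg}:
$$\lambda_2(u_k^{(1)})\Big(\rho\int(\partial_eU_\xi)^2+o(1)\Big)=\theta_k\Big(\frac{\rho}{N}D^2F_a(\xi)(e,e)+o(1)\Big).$$
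Hence $\lambda_2(u_k^{(1)})>0$ for large $k$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm-1}}\label{sec-pf1}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-1}}]
We claim that there is $\theta_0>0$ such that, for $a\in\AK$ and $\theta<\theta_0$, there is at most one large solution, and it satisfies $\lambda_1<0<\lambda_2$. If not, there are counterexamples with $\theta_k\to0$, and we may assume that $a_k$ converges weakly-$*$. On $\Sn$ this contradicts Proposition \ref{prop-sphere} and Lemma \ref{lem-limit}(ii). If $M$ is not isometric to $\Sn$, the large solutions converge to $1$ by Corollary \ref{cor-compact} and Theorem \ref{obata}. Since $\ker L_\infty=\{0\}$ in this case, Lemma \ref{lem-limit} gives a contradiction.

Together with Lemma \ref{lem-small}, the claim shows that for $\theta<\theta_0$ there are at most two solutions, and that all solutions are non-degenerate.

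To prove existence we decrease $\theta_0$ so that $\theta_0\le\frac1n(1-\frac1n)^{n-1}$. Fix $\theta<\theta_0$ and $a\in\AK$, and put $a_s=1-s+sa\in\AK$ for $0\le s\le1$. By \eqref{bounds} and the equation, the set of pairs $(s,u)$ such that $u$ solves \eqref{main} with source $\theta a_s$ is compact in $[0,1]\times W^{2,p}$. By non-degeneracy and the implicit function theorem, the number of solutions does not depend on $s$. For $s=0$ a constant $u$ is a solution if and only if $X=u^{N-2}$ satisfies $X^{n-1}(1-X)=\theta$, and this equation has two positive roots. So there are exactly two solutions for $s=1$. One of them, $u^-$, is small and has index $0$. The other, $u^+$, is large and has index $1$.

The limit of $u^+$ has been identified above. Each positive solution of $Pu=u^{N-1}$ has maximum at least $1$, so it is not a limit of small solutions. By Corollary \ref{cor-compact}, $u^-\to0$ as $\theta\to0$. Thus $\epsilon\to0$ for $u^-$, and $c\le\beta\le C$ by \eqref{eps-beta} and Lemma \ref{lem-basic}. The relation $\theta=\beta\epsilon^{n-1}$ and Proposition \ref{prop-harnack} now show that $u^-$ is comparable to $\theta^{\frac{n-2}{4(n-1)}}$.
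\end{proof}

\section{Proof of Theorems \ref{thm-2} and \ref{thm-3}}\label{sec-pf2}

\begin{lem}\label{lem-gap}
There is $\delta_0>0$ such that, if $a\in\AK$ and $\|a-1\|_{H^{-1}}<\delta_0$, then $\lambda_2(u)>0$ for every $\theta>0$ and every solution $u$ of \eqref{main}.
\end{lem}

\begin{proof}[\textbf{Proof}]
Otherwise there are $a_k\in\AK$ with $a_k\to1$ in $H^{-1}$, hence weakly-$*$ in $L^\infty$, and solutions $u_k$ with parameters $\theta_k$ and $\lambda_2(u_k)\le0$. By Theorem \ref{thm-1}, $\theta_k\ge\theta_0$. By \eqref{bounds} we may assume that $\theta_k\to\theta>0$ and $u_k\to u$ in $C^1$, where $u$ is a smooth solution of \eqref{main} with $a\equiv1$.

For this $u$ we have $A=\beta w^{2n}$, and integration of \eqref{id-1} gives
$$\int w^{1-n}|B|^2+n(n-1)\beta\int w^{n-1}|\nabla w|^2=0 .$$
So $u$ is constant (compare \cite{brezis-li}), and $u<1$ by \eqref{main}. By Theorem \ref{obata} the second eigenvalue of $P$ is at least $N-1$. Therefore $\lambda_2(u)\ge(N-1)(1-u^{N-2})>0$.

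The potentials $V_k$ of $L_{u_k}$ are uniformly bounded and converge weakly-$*$ to the potential $V$ of $L_u$. By Rellich's theorem, $\int(V_k-V)f^2\to0$ uniformly for $f$ in bounded subsets of $H^1$. The min-max principle then gives $\lambda_2(u_k)\to\lambda_2(u)>0$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-2}}]
We use the turning point argument of Crandall-Rabinowitz \cite{cr}. Fix $a$ as in Lemma \ref{lem-gap}, and let $S\subset(0,\infty)\times W^{2,p}$ be the set of pairs $(\theta,u)$ which solve \eqref{main}. By \eqref{bounds} the function $\theta:S\to(0,\infty)$ is bounded and proper.

Near a non-degenerate solution, $S$ is a smooth curve parametrized by $\theta$. At a degenerate solution Lemma \ref{lem-gap} forces $\lambda_1(u)=0$, so $\ker L_u$ is spanned by a function $\phi>0$. Since $\int au^{-N-1}\phi>0$, the derivative of the equation with respect to $\theta$ is not in the range of $L_u$. Thus $S$ is again a smooth curve $(\theta(s),u(s))$ near this point, with $\theta'(0)=0$ and $u'(0)=\phi$. We differentiate the equation twice and test with $\phi$:
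$$\theta''(0)\int au^{-N-1}\phi=-\int\Big((N-1)(N-2)u^{N-3}+(N+1)(N+2)\theta au^{-N-3}\Big)\phi^3<0 .$$

So $S$ is a one-dimensional manifold, and every critical point of $\theta$ on $S$ is a strict local maximum. In particular $\theta$ has no local minimum, and no component of $S$ is a circle. Each component is therefore a line, and $\theta\to0$ at both of its ends by properness. On such a line $\theta$ has exactly one critical point, because two of them would have a local minimum in between. Hence each component contributes two solutions for all small $\theta$. By Theorem \ref{thm-1} there is exactly one component.

The count follows, with $\theta_*=\max_S\theta$. Away from the turning point the solutions are non-degenerate. So the Morse index is constant on each of the two branches, and its values are given by Theorem \ref{thm-1}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor-sym}}]
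By conformal covariance, $P(J\,u\circ\Psi)=J^{N-1}(Pu)\circ\Psi$. Under the assumption on $a$, the map $u\mapsto J\,u\circ\Psi$ therefore sends solutions to solutions and preserves the Morse index. Distinct solutions have distinct indices. Hence $J\,u\circ\Psi=u$, which means that $\Psi$ preserves $u^{N-2}g$.
\end{proof}

We end with the examples that have many solutions.

\begin{proof}[\textbf{Proof of Theorem \ref{thm-3}}]
Away from two antipodal points, write $g=\cosh^{-2}t\,(dt^2+g_{\mathbb{S}^{n-1}})$ with $t\in\R$. Put $m=\frac{n-2}{2}$ and $\gamma=\frac{n(n-2)}{4}$. For functions of $t$ alone, the substitution $u=\psi\cosh^mt$ turns \eqref{main} into
\begin{equation}\label{ode}
\psi''=m^2\psi-\gamma\psi^{N-1}-\gamma\,b(t)\,\psi^{-N-1},\qquad b=\theta a\cosh^{-2n}t .
\end{equation}
The energy $E=\frac12\psi'^2-\frac{m^2}{2}\psi^2+\frac{\gamma}{N}\psi^N$ satisfies $E'=-\gamma b\,\psi^{-N-1}\psi'$.

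For $b=0$ the phase portrait in the half plane $\psi>0$ is classical. There is one equilibrium $(\psi_*,0)$, with energy $E_*<0$. The orbits with $E_*<E<0$ are closed curves around it. The solutions with $E=0$ are the translates of $W(t)=\cosh^{-m}t$, and they correspond to functions $U_\xi$.

Fix a smooth function $\chi\ge0$, $\chi\not\equiv0$, supported in $(-1,0)$. For $s\in[-1,0]$ let $\psi_s$ solve \eqref{ode} with $b=\delta\chi$ and $\psi_s(t)=W(t-s)$ for $t\le-1$. If $\delta>0$ is small, $\psi_s$ exists and is positive up to $t=0$. Its energy at $t=0$ is, uniformly in $s$,
$$E(s)=-\gamma\delta\int_{-1}^0\chi(t)\,W(t-s)^{-N-1}W'(t-s)\,dt+O(\delta^2).$$
We fix $\delta$ so small that $E(0)<0<E(-1)$ and $E(s)>E_*$ for all $s\in[-1,0]$. Let $s_0$ be the largest zero of $E(s)$ in $(-1,0)$.

For $s\in[s_0,0]$ we have $E_*<E(s)\le0$. So $\psi_s$ is positive on all of $\R$, and the vector $(\psi_s(t)-\psi_*,\psi_s'(t))$ does not vanish for $t\ge0$. Let $\vartheta(s,t)$ be a continuous argument of this vector on $[s_0,0]\times[0,\infty)$. As $t\to\infty$, $\vartheta(s_0,t)$ stays bounded because $E(s_0)=0$. On the other hand $|\vartheta(0,t)|\to\infty$, because $\psi_0$ is periodic and nonconstant for $t\ge0$. Choose $R>0$ with $|\vartheta(0,R)-\vartheta(s_0,R)|>(j+1)\pi$. Then there are at least $j$ distinct values of $s$ with $\vartheta(s,R)\in\pi\mathbb{Z}$, that is, with $\psi_s'(R)=0$.

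For each of these values, extend $\psi_s|_{(-\infty,R]}$ evenly across $t=R$. We obtain $j$ distinct positive solutions of \eqref{ode} on $\R$ with the same coefficient $b(t)=\delta\chi(t)+\delta\chi(2R-t)$. Near $t=\pm\infty$ each of them is a translate of $W$, so the corresponding function $u$ is smooth and positive on $\Sn$. These functions solve \eqref{main} with the smooth source $\theta a=b\cosh^{2n}t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aubin} T. Aubin, Some Nonlinear Problems in Riemannian Geometry, Springer, Berlin, 1998.

\bibitem{bjly} D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, Uniqueness of bubbling solutions of mean field equations, \emph{J. Math. Pures Appl.} \textbf{123} (2019), 78--126.

\bibitem{bbs} R. Beig, P. Bizo\'n, W. Simon, Vacuum initial data on $\mathbb{S}^3$ from Killing vectors, \emph{Classical Quantum Gravity} \textbf{36} (2019), arXiv:1901.09724.

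\bibitem{bvv} M.-F. Bidaut-V\'eron, L. V\'eron, Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations, \emph{Invent. Math.} \textbf{106} (1991), 489--539.

\bibitem{bps} P. Bizo\'n, S. Pletka, W. Simon, Initial data for rotating cosmologies, \emph{Classical Quantum Gravity} \textbf{32} (2015), arXiv:1506.01271.

\bibitem{brezis-li} H. Brezis, Y. Y. Li, Some nonlinear elliptic equations have only constant solutions, \emph{J. Partial Differential Equations} \textbf{19} (2006), 208--217.

\bibitem{cbip} Y. Choquet-Bruhat, J. Isenberg, D. Pollack, The constraint equations for the Einstein-scalar field system on compact manifolds, \emph{Classical Quantum Gravity} \textbf{24} (2007), 809--828.

\bibitem{chrusciel-gicquaud} P. T. Chru\'sciel, R. Gicquaud, Bifurcating solutions of the Lichnerowicz equation, \emph{Ann. Henri Poincar\'e} \textbf{18} (2017), 643--679.

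\bibitem{colding} T. H. Colding, New monotonicity formulas for Ricci curvature and applications. I, \emph{Acta Math.} \textbf{209} (2012), 229--263.

\bibitem{cr} M. G. Crandall, P. H. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, \emph{Arch. Rational Mech. Anal.} \textbf{58} (1975), 207--218.

\bibitem{druet-hebey} O. Druet, E. Hebey, Stability and instability for Einstein-scalar field Lichnerowicz equations on compact Riemannian manifolds, \emph{Math. Z.} \textbf{263} (2009), 33--67.

\bibitem{dhr} O. Druet, E. Hebey, F. Robert, Blow-up Theory for Elliptic PDEs in Riemannian Geometry, Princeton University Press, 2004.

\bibitem{gidas-spruck} B. Gidas, J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, \emph{Comm. Pure Appl. Math.} \textbf{34} (1981), 525--598.

\bibitem{hpp} E. Hebey, F. Pacard, D. Pollack, A variational analysis of Einstein-scalar field Lichnerowicz equations on compact Riemannian manifolds, \emph{Comm. Math. Phys.} \textbf{278} (2008), 117--132.

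\bibitem{isenberg} J. Isenberg, Constant mean curvature solutions of the Einstein constraint equations on closed manifolds, \emph{Classical Quantum Gravity} \textbf{12} (1995), 2249--2274.

\bibitem{kazdan-warner} J. L. Kazdan, F. W. Warner, Scalar curvature and conformal deformation of Riemannian structure, \emph{J. Differential Geom.} \textbf{10} (1975), 113--134.

\bibitem{lin-yan} C. S. Lin, S. Yan, On the mean field type bubbling solutions for Chern-Simons-Higgs equation, \emph{Adv. Math.} \textbf{338} (2018), 1141--1188.

\bibitem{ma-wei} L. Ma, J. Wei, Stability and multiple solutions to Einstein-scalar field Lichnerowicz equation on manifolds, \emph{J. Math. Pures Appl.} \textbf{99} (2013), 174--186.

\bibitem{mach-knopik} P. Mach, J. Knopik, Rotating Bowen-York initial data with a positive cosmological constant, \emph{Classical Quantum Gravity} \textbf{35} (2018), arXiv:1801.08359.

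\bibitem{manea} C. Manea, Sharp gradient estimates and monotonicity in positive Ricci curvature, preprint.

\bibitem{moncrief} V. Moncrief, Space-time symmetries and linearization stability of the Einstein equations. II, \emph{J. Math. Phys.} \textbf{17} (1976), 1893--1902.

\bibitem{obata-62} M. Obata, Certain conditions for a Riemannian manifold to be isometric with a sphere, \emph{J. Math. Soc. Japan} \textbf{14} (1962), 333--340.

\bibitem{obata-71} M. Obata, The conjectures on conformal transformations of Riemannian manifolds, \emph{J. Differential Geom.} \textbf{6} (1971), 247--258.

\bibitem{premoselli} B. Premoselli, Effective multiplicity for the Einstein-scalar field Lichnerowicz equation, \emph{Calc. Var. Partial Differential Equations} \textbf{53} (2015), 29--64.

\bibitem{premoselli-wei} B. Premoselli, J. Wei, Non-compactness and infinite number of conformal initial data sets in high dimensions, \emph{J. Funct. Anal.} \textbf{270} (2016), 718--747.

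\bibitem{stampacchia} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, \emph{Ann. Inst. Fourier} \textbf{15} (1965), 189--258.

\bibitem{wang} X. Wang, Uniqueness results on a geometric PDE in Riemannian and CR geometry revisited, \emph{Math. Z.} \textbf{301} (2022), 1299--1314.

\bibitem{wu-zhang} L. Wu, L. Zhang, Uniqueness of bubbling solutions of mean field equations with non-quantized singularities, arXiv preprint, 2019.

\end{thebibliography}
\end{document}
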